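\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}

\title[Mode stability by summation by parts]{Mode stability of self-similar wave maps by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Costin, Donninger and Glogi\'c that the explicit self-similar co-rotational wave map from $\R^{1,d}$ to $\mathbb S^d$ is mode stable for every $d\geq 3$. The proof treats all dimensions at once, can be checked by hand, and rests on one summation by parts. The same identity shows that all eigenvalues are real.
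\end{abstract}

\maketitle

\section{Introduction}

A wave map from Minkowski space $\R^{1,d}$ to the sphere $\mathbb S^d\subset\R^{d+1}$ is a critical point of the action
\[
S(U)=\int_{\R^{1,d}}\partial^\mu U\cdot\partial_\mu U.
\]
It is called co-rotational if $U(t,r\omega)=(\omega\sin\psi(t,r),\cos\psi(t,r))$ for $\omega\in\mathbb S^{d-1}$. The angle $\psi$ then obeys
\begin{equation}\label{eq:main}
\psi_{tt}-\psi_{rr}-\frac{d-1}{r}\psi_r+\frac{(d-1)\sin(2\psi)}{2r^2}=0,
\end{equation}
see \cite{CST98}. For $d\geq3$ and $T>0$ this equation has the solution
\begin{equation}\label{eq:BB}
\psi^T(t,r)=f\left(\frac{r}{T-t}\right),\qquad f(\rho)=2\arctan\frac{\rho}{\sqrt{d-2}},
\end{equation}
whose gradient blows up at $t=T$. It is due to Shatah \cite{Sha88} and Turok and Spergel \cite{TS90} for $d=3$, and to Bizo\'n and Biernat \cite{BB15} for $d\geq4$. Simulations indicate that it governs generic blowup \cite{BCT00,BB15}. The proofs of its nonlinear stability, see e.g.\ \cite{Don11,DSA12,Glo22,DO24}, take as an input its \emph{mode stability}, a statement about a non-self-adjoint spectral problem.

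Mode stability was established by Costin, Donninger and Xia \cite{CDX16} for $d=3$, and by Costin, Donninger and Glogi\'c \cite{CDG17} for all $d\geq3$. The second proof uses the quasi-solution method of \cite{CDGH16}. This method is surveyed in \cite{Don24} and also underlies the recent results without symmetry assumptions \cite{WKD25,DM26}. In this paper we reprove the theorem of \cite{CDG17} by an exact energy identity, with no approximation step.

\section{Mode stability problem}

\subsection{Self-similar solutions}
Let $\tau=-\log(T-t)$, $\rho=r/(T-t)$ and $\phi(\tau,\rho)=\psi(t,r)$. Then \eqref{eq:main} reads
\[
\phi_{\tau\tau}+\phi_\tau+2\rho\phi_{\tau\rho}-(1-\rho^2)\phi_{\rho\rho}
-\left(\frac{d-1}{\rho}-2\rho\right)\phi_\rho+\frac{(d-1)\sin(2\phi)}{2\rho^2}=0.
\]
The profile $f$ is a static solution, and the past light cone of the singularity is the region $0\leq\rho\leq1$.

\subsection{Mode stability}
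A perturbation $e^{\la\tau}u(\rho)$ of $f$, with $\la\in\C$, solves the linearized equation if and only if
\begin{equation}\label{eq:mode}
(1-\rho^2)u''+\left[\frac{d-1}{\rho}-2(\la+1)\rho\right]u'-\la(\la+1)u-\frac{(d-1)\cos(2f)}{\rho^2}u=0.
\end{equation}
We call $\la$ an \emph{eigenvalue} if \eqref{eq:mode} has a nonzero solution $u\in C^\infty[0,1]$. Such a $u$ is a \emph{mode}, and it is \emph{unstable} if $\Re\la\geq0$. Differentiating \eqref{eq:BB} in $T$ produces the \emph{symmetry mode}
\[
u_1(\rho)=\rho f'(\rho)=\frac{2\sqrt{d-2}\,\rho}{\rho^2+d-2},\qquad\la=1.
\]

\begin{definition}
The solution $\psi^T$ is \emph{mode stable} if every unstable mode has $\la=1$ and is a multiple of $u_1$.
\end{definition}

\begin{thm}\label{thm:main}
The solution \eqref{eq:BB} is mode stable in every dimension $d\geq3$.
\end{thm}

Theorem \ref{thm:main} will follow from the real part of an identity. The imaginary part gives a second result, which we have not found in the literature. For $d=3$ it was observed numerically by Bizo\'n \cite[\S3]{Biz05}, who asked for an explanation.

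\begin{thm}\label{thm:real}
In every dimension $d\geq3$, all eigenvalues of \eqref{eq:mode} are real.
\end{thm}

The first two steps of the proof adapt known ideas. We pass to a three-term recurrence for Taylor coefficients by the substitution that Bizo\'n \cite{Biz05} used for $d=3$; see \cite{BB15} for the reduction to Heun's equation in general dimension. We then remove the symmetry mode by a supersymmetric transformation as in \cite{CDG17}, except that we apply it directly to the coefficients.

From there, the argument of \cite{CDG17} fits an approximate solution to a recurrence. It controls the error by means of the Routh--Hurwitz criterion, the Phragm\'en--Lindel\"of principle and the expansion of large polynomials, and it concludes with Poincar\'e's theorem. The cases $d=3$, $d=4$ and $d\geq5$ are handled separately. We replace all of this by a rescaling of the coefficients that makes the recurrence symmetric, with $\la$ appearing only on the diagonal. The strategy of transforming a mode equation until an energy identity has a sign goes back to Whiting's work on Kerr black holes \cite{Whi89}. Casals and Teixeira da Costa \cite{CT22} related such transformations to symmetries of three-term recurrences. The only outside tool needed below is the classical local theory of linear ordinary differential equations.

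\section{The supersymmetric problem}

Throughout, we write
\[
k=d-2,\qquad a=d-1,\qquad\gamma=\frac d2,\qquad\alpha=\frac{\la+1}{2},\qquad N=n+\alpha,
\]
where $n$ is the index of the sequence at hand. Note that $a=k+1\geq2$ and $k+d=2a$. Terms of a sequence with index $-1$ are zero. A sequence $(x_n)$ is \emph{subexponential} if $\limsup_{n\to\infty}|x_n|^{1/n}\leq1$.

\subsection{Reduction to a recurrence relation}
We substitute
\begin{equation}\label{eq:subst}
z=\frac{\rho^2}{\rho^2+k},\qquad u(\rho)=z^{1/2}(1-z)^{\la/2}\,w(z).
\end{equation}
The interval $0\leq\rho\leq1$ becomes $0\leq z\leq1/a$, and $u_1=2\sqrt{z(1-z)}$.

\begin{lem}\label{lem:rec}
If $u$ is a mode, then $w$ extends to a holomorphic function $\sum_{n\geq0}c_nz^n$ on $|z|<1$. Thus $(c_n)$ is subexponential. Moreover, for $n\geq0$,
\begin{equation}\label{eq:c}
\begin{split}
(n+1)(n+\gamma+1)c_{n+1}-\big[N(kN+2n+d)-2a\big]c_n&\\
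{}+a(N-2)(N+1)c_{n-1}&=0.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Put $\theta=z\partial_z$ and $D=\frac12\rho\partial_\rho=(1-z)\theta$. Since $z=\sin^2(f/2)$, we have $\cos(2f)=1-8z(1-z)$. Also $\rho^2=kz/(1-z)$. Hence \eqref{eq:mode}, multiplied by $\rho^2/4$, is
\[
\Big[\big(D-\tfrac12\big)\big(D+\tfrac{d-1}{2}\big)+2az(1-z)\Big]u
=\frac{kz}{1-z}\big(D+\tfrac\la2\big)\big(D+\tfrac{\la+1}{2}\big)u.
\]
Under \eqref{eq:subst}, the operator $D-\frac12$ becomes $P=\theta-z(\theta+\alpha)$, and $D+\frac\la2$ becomes $P+\alpha=(1-z)(\theta+\alpha)$. Therefore $Lw=0$, where
\[
L=P(P+\gamma)+2az(1-z)-kz(\theta+\alpha)\big(P+\alpha+\tfrac12\big).
\]
From $Pz^n=nz^n-Nz^{n+1}$ we get
\begin{align*}
P(P+\gamma)z^n&=n(n+\gamma)z^n-N(2n+1+\gamma)z^{n+1}+N(N+1)z^{n+2},\\
z(\theta+\alpha)\big(P+\alpha+\tfrac12\big)z^n&=N\big(N+\tfrac12\big)z^{n+1}-N(N+1)z^{n+2},
\end{align*}
and so
\begin{equation}\label{eq:L}
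Lz^n=n(n+\gamma)z^n-\big[N(kN+2n+d)-2a\big]z^{n+1}+a(N-1)(N+2)z^{n+2}.
\end{equation}
Once $w$ is known to be holomorphic, \eqref{eq:c} is the coefficient of $z^{n+1}$ in $Lw=0$.

The operator $L$ has polynomial coefficients, and the coefficient of $\partial_z^2$ is $z^2(1-z)(1-az)$. Its only singular points in $|z|<1$ are therefore $0$ and $1/a$. Both are regular singular, so Frobenius theory applies \cite[Ch.~4]{Tes12}.

At $z=0$ the indices are $0$ and $-\gamma$, by \eqref{eq:L}. Thus a solution is either holomorphic there or asymptotic to a nonzero multiple of $z^{-\gamma}$. As $w=O(z^{-1/2})$ and $\gamma>\frac12$, the function $w$ is holomorphic at $0$.

At $z=1/a$ the leading coefficient has a simple zero, so the indices are $0$ and some $s\in\C$. Put $\zeta=1-az$. For small $\zeta>0$ we have $w=g_1+\zeta^sg_2$ if $s\notin\Z$, and $w=g_1+g_2\log\zeta$ if $s\in\Z$. Here $g_1$ and $g_2$ are holomorphic at $\zeta=0$, except that $g_1$ may have a pole in the second case. Since $w$ is smooth up to $\zeta=0$, there is no pole and $g_2=0$. So $w$ is holomorphic at $1/a$ as well. It thus continues analytically along every radius of the unit disc, and hence is holomorphic in the disc.
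\end{proof}

\subsection{The supersymmetric recurrence}
Let
\begin{equation}\label{eq:v}
v_n=(n+1)c_{n+1}-a(N-1)c_n.
\end{equation}
These are the Taylor coefficients of $(1-az)w'-\frac a2(\la-1)w$, an expression that vanishes for the symmetry mode.

\begin{lem}\label{lem:susy}
If $(c_n)$ satisfies \eqref{eq:c}, then for $n\geq0$,
\begin{equation}\label{eq:susy}
\begin{split}
(n+1)(n+\gamma+2)v_{n+1}-\big[(N+1)(kN+2n+d+1)-a\big]v_n&\\
{}+aN(N+1)v_{n-1}&=0.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Set $E_n=kN+2a+n$. Using $k+d=2a$ and $d+1-a=2$, we can write the brackets in \eqref{eq:c} and \eqref{eq:susy} as
\begin{align}
N(kN+2n+d)-2a&=(N-1)E_n+n(N+1),\label{eq:id1}\\
(N+1)(kN+2n+d+1)-a&=NE_n+(n+1)(N+2).\label{eq:id2}
\end{align}
Since $a=k+1$, the number $\kappa=E_n-a(n+\gamma+1)$ does not depend on $n$. By \eqref{eq:v} and \eqref{eq:id1}, the recurrence \eqref{eq:c} says that
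\begin{equation}\label{eq:dual}
(n+\gamma+1)v_n-(N+1)v_{n-1}=\kappa(N-1)c_n,\qquad n\geq0.
\end{equation}
Multiply \eqref{eq:v} by $\kappa N$ and insert \eqref{eq:dual} at the indices $n+1$ and $n$. This gives
\begin{align*}
\kappa Nv_n={}&(n+1)\big[(n+\gamma+2)v_{n+1}-(N+2)v_n\big]\\
&-aN\big[(n+\gamma+1)v_n-(N+1)v_{n-1}\big],
\end{align*}
which is \eqref{eq:susy} by \eqref{eq:id2}.
\end{proof}

\subsection{Eigenvalue correspondence}

\begin{prop}\label{prop:corr}
Let $u$ be a mode with eigenvalue $\la\in\C\setminus(-\infty,0)$. Then either $\la=1$ and $u$ is a multiple of $u_1$, or \eqref{eq:susy} has a nonzero subexponential solution.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:rec} and \ref{lem:susy}, $(v_n)$ is a subexponential solution of \eqref{eq:susy}. Suppose that it vanishes identically. Then
\[
(n+1)c_{n+1}=a\left(n+\frac{\la-1}{2}\right)c_n,\qquad n\geq0,
\]
and $c_0\neq0$ because $u\neq0$. If $\la\neq1$, none of the factors $n+\frac{\la-1}{2}$ vanishes, so $c_{n+1}/c_n\to a>1$. This is impossible for a subexponential sequence. Hence $\la=1$, the function $w$ is constant, and $u=\frac12c_0u_1$.
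\end{proof}

\section{Absence of eigenvalues for the supersymmetric problem}

In view of Proposition \ref{prop:corr}, the next statement implies Theorems \ref{thm:main} and \ref{thm:real}.

\begin{thm}\label{thm:susy}
Let $d\geq3$, and suppose that $\Re\la\geq0$ or $\Im\la\neq0$. Then every subexponential solution of \eqref{eq:susy} is zero.
\end{thm}

\begin{proof}
Write $(x)_n=x(x+1)\cdots(x+n-1)$. The assumption on $\la$ ensures that $(\alpha+1)_n\neq0$, so we may define $h_n$ by
\begin{equation}\label{eq:h}
v_n=\frac{(\alpha+1)_n}{n!\,(n+\gamma+1)}\,h_n.
\end{equation}
The ratio of consecutive prefactors tends to $1$, so $(h_n)$ is subexponential. Dividing \eqref{eq:susy} by $(\alpha+1)_{n+1}/n!$ gives
\[
h_{n+1}-\frac{1}{n+\gamma+1}\left[kN+2n+d+1-\frac{a}{N+1}\right]h_n+\frac{an}{n+\gamma}\,h_{n-1}=0.
\]
In terms of differences, this is
\begin{equation}\label{eq:diff}
(h_{n+1}-h_n)-\frac{an}{n+\gamma}(h_n-h_{n-1})=\frac{W_n}{n+\gamma+1}\,h_n,
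\end{equation}
where
\begin{align*}
W_n&=kN+2n+d+1-\frac{a}{N+1}-(n+\gamma+1)-an-\frac{an}{n+\gamma}\\
&=\frac{k\la}{2}+a\left(\frac{d}{2n+d}-\frac{2}{2n+3+\la}\right).
\end{align*}

The positive weights $p_n=a^{-n}(\gamma+1)_n/n!$ satisfy $\frac{an}{n+\gamma}p_n=p_{n-1}$ for $n\geq0$. We multiply \eqref{eq:diff} by $p_n\overline{h_n}$ and sum over $n\geq0$. All series involved converge absolutely, because $p_n^{1/n}\to1/a<1$, $(h_n)$ is subexponential and $(W_n)$ is bounded. Shifting the index in the term containing $p_{n-1}$, we obtain
\begin{equation}\label{eq:energy}
\sum_{n=0}^\infty p_n|h_{n+1}-h_n|^2+\sum_{n=0}^\infty\frac{p_n}{n+\gamma+1}\,W_n|h_n|^2=0.
\end{equation}

If $\Re\la\geq0$, then $\Re W_n>0$ for all $n$, since
\[
\left|\frac{2}{2n+3+\la}\right|\leq\frac{2}{2n+3}<\frac{3}{2n+3}\leq\frac{d}{2n+d}.
\]
The real part of \eqref{eq:energy} then forces $h_n=0$ for all $n$. If $\Im\la\neq0$, the imaginary part of \eqref{eq:energy} gives the same conclusion, since
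\[
\frac{\Im W_n}{\Im\la}=\frac k2+\frac{2a}{|2n+3+\la|^2}>0.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Origin of the rescaling}
We explain the choice \eqref{eq:h}; nothing here is needed for the proof. Off the diagonal, $\la$ enters \eqref{eq:susy} only through $N(N+1)$, a product of consecutive values of the sequence $N+1$. Such a factor can be moved to the diagonal. Indeed, $b_n=n!\,v_n/(\alpha+1)_n$ satisfies
\[
(n+\gamma+2)(b_{n+1}-b_n)-an(b_n-b_{n-1})=\left[\frac{k(\la+2)}{2}-\frac{2a}{2n+3+\la}\right]b_n.
\]
For $d\geq5$, the bracket already has positive real part when $\Re\la\geq0$. At $n=0$ and $\la=0$, however, it equals $(d-4)/3$. To cover all dimensions together, we use the standard ground state substitution and divide $b_n$ by a positive supersolution for $\la=0$. The sequence $1/(n+\gamma+1)$ is one, and this yields \eqref{eq:h}.

\end{document}
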